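\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Large charge fluctuations and holes for GWHF]{Large charge fluctuations and holes in the zero sets of Gaussian Weyl-Heisenberg functions}
\author{Claude}
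\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeros of a Gaussian Weyl-Heisenberg function carry charges $\pm1$, and the total charge in a disk of radius $R$ has mean $R^2$. We study large deviations from this equilibrium for functions that need not be analytic or rotation invariant. If the time and frequency marginals have Gaussian tails, we show that the charge obeys the Jancovici-Lebowitz-Manificat law of Coulomb systems, with upper and lower bounds on the logarithm of the probability that match up to constants for deviations between $\sqrt R$ and $cR^2$. We also prove a central limit theorem. For the short-time Fourier transform of white noise with a Schwartz window, the law holds if and only if the window and its Fourier transform have Gaussian tails.

We then determine the order of the hole probability, which is not universal. Under Gaussian decay, the cost of a zero-free disk is $R^4$ times an effective rank of the covariance. It is $R^4$ for Hermite windows, and $R^6$ for every Gaussian twisted kernel narrower than that of the Gaussian entire function. For the hyperbolic secant window it is $R^3$, and every exponent between $3$ and $6$ occurs.
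\end{abstract}

\maketitle

\section{Introduction and Results}

The zeros of the translation invariant Gaussian entire function (GEF) resist compression in the same way as the particles of a Coulomb gas. A precise form of this analogy is the law found for the one-component plasma by Jancovici, Lebowitz and Manificat \cite{JLM}, and proved for the GEF by Nazarov, Sodin and Volberg \cite{NSV}. The number of zeros in a disk of radius $R$ differs from its mean $R^2$ by more than $R^\alpha$ with probability $\exp(-R^{\varphi(\alpha)+o(1)})$, where
\begin{align}\label{eq_jlm}
\varphi(\alpha)=\begin{cases}2\alpha-1,& 1/2<\alpha\le1,\\ 3\alpha-2,&1\le\alpha\le2,\\ 2\alpha,&\alpha\ge2.\end{cases}
\end{align}
We call this the JLM law. In addition, the disk contains no zeros with probability between $e^{-CR^4}$ and $e^{-cR^4}$ \cite{ST}.

In signal processing the GEF appears as the short-time Fourier transform (STFT) of white noise with a Gaussian window \cite{BFC}, and unusually large zero-free regions are read as evidence of a signal \cite{Fl}. With other windows analyticity is lost. Haimi, Koliander and Romero \cite{HKR} introduced Gaussian Weyl-Heisenberg functions to treat this situation. They discovered that the zeros, counted with their winding numbers, have a density that does not depend on the window, and they called this \emph{universal screening}. Their results, and those of the sequel \cite{FHKR}, concern the first two moments. Here we determine how unlikely it is for screening to fail, and how unlikely it is to see no zeros at all.

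\subsection{Gaussian Weyl-Heisenberg functions}
A \emph{Gaussian Weyl-Heisenberg function} (GWHF) is a circularly symmetric Gaussian function $F\colon\C\to\C$ with
\begin{align*}
\E\big[F(z)\overline{F(w)}\big]=H(z-w)e^{i\Im(z\bar w)}.
\end{align*}
We assume that the \emph{twisted kernel} $H$ is smooth and that $H(0)=1$. Then $|F|$ is stationary, and almost surely all zeros of $F$ are non-degenerate \cite[Proposition 3.2]{HKR}. The \emph{charge} of a zero is the sign of the Jacobian of $F$ there. The total charge
\begin{align*}
Q_R:=\sum_{z\in B_R,\ F(z)=0}\sgn\det DF(z),\qquad B_R=\{|z|<R\},
\end{align*}
is the winding number of $F$ along $\partial B_R$, and $\E[Q_R]=R^2$ \cite[Theorem 1.12]{HKR}.

The main example is the STFT of complex white noise $\mathcal N$ with a window $g$, $\|g\|_2=1$, in the normalization of \cite[Lemma 6.1]{HKR}:
\begin{align}\label{eq_stft}
F(x+iy)=e^{-ixy}\int_\RR\mathcal N(t)\,\overline{g(t-x/\sqrt\pi)}\,e^{2\sqrt\pi iyt}\,dt.
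\end{align}
Every GWHF is a sum $\sum_k\sqrt{p_k}F_k$ of independent functions of the form \eqref{eq_stft} with orthonormal windows, where $p_1\ge p_2\ge\dots>0$ and $\sum_k p_k=1$ (Section \ref{sec_fock}). The numbers $\pi p_k$ are the non-zero eigenvalues of the covariance operator of $F$ on $L^2(\C)$. We define the \emph{effective rank} of $F$ at depth $D$ by
\begin{align*}
\nu(D):=\#\{k:p_k\ge e^{-D}\}.
\end{align*}
For an STFT, $\nu\equiv1$.

\subsection{Decay assumptions}
The restriction of $H$ to a line through the origin is positive definite. Hence there are probability measures $\mu_\theta$ on $\RR$ with $\int e^{is\lambda}d\mu_\theta(\lambda)=H(ise^{i\theta})$ for $s\in\RR$.

\begin{definition}
A GWHF has \emph{decay order} $\beta\in[1,2]$ if, for some $\varepsilon>0$,
\begin{align*}
\int_\RR e^{\varepsilon|\lambda|^\beta}\,d(\mu_0+\mu_{\pi/2})(\lambda)<\infty.
\end{align*}
It is of \emph{Gaussian type} if this holds with $\beta=2$.
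\end{definition}

For \eqref{eq_stft} the condition says that $\int e^{\varepsilon|t|^\beta}(|g(t)|^2+|\hat g(t)|^2)\,dt<\infty$ for some $\varepsilon>0$. The GEF, the STFT with Hermite windows, and the Gaussian poly-entire functions of \cite{HKR} are all of Gaussian type.

\subsection{Large fluctuations of charge}
Let
\begin{align*}
\Phi_R(n):=\begin{cases}n^2/R,&0\le n\le R,\\ n^3/R^2,&R\le n\le R^2,\\ n^2\big(1+\log(n/R^2)\big),&n\ge R^2,\end{cases}
\end{align*}
so that $\Phi_R(R^\alpha)=R^{\varphi(\alpha)+o(1)}$. Our first result shows that the JLM law does not depend on analyticity, on rotation invariance, or on the charges having one sign.

\begin{theorem}[JLM law for charged zeros]\label{th_jlm}
Let $F$ be a GWHF of Gaussian type. There are $c,C,R_0>0$ such that the following hold for $R\ge R_0$.
\begin{enumerate}
\item[(a)] For all $n>0$, $\ \PP\big[|Q_R-R^2|\ge n\big]\le2e^{-c\Phi_R(n)}$.
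\item[(b)] For $\sqrt R\le n\le cR^2$ and either sign, $\ \PP\big[\pm(Q_R-R^2)\ge n\big]\ge e^{-C\Phi_R(n)}$.
\item[(c)] If $H$ is radial, then $\PP[Q_R-R^2\ge n]\ge e^{-C\Phi_R(n)}$ for all $n\ge\sqrt R$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq_jlm} holds for $1/2<\alpha<2$ for every GWHF of Gaussian type, and for all $\alpha>1/2$ if $H$ is radial. For example, the probability that the charge density in $B_R$ is off by a small fixed amount, which was bounded by $O(R^{-3})$ in \cite{HKR}, has logarithm of order $-R^4$. In the first regime we also obtain the exact constant.

\begin{theorem}[Gaussian regime]\label{th_clt}
Let $F$ be a GWHF of Gaussian type. Then $\Var[Q_R]\asymp R$ as $R\to\infty$, and $(Q_R-R^2)/\sqrt{\Var[Q_R]}$ converges in law to a standard normal variable. If $n/\sqrt R\to\infty$ and $n/R\to0$, then
\begin{align*}
-\log\PP\big[\pm(Q_R-R^2)\ge n\big]=(1+o(1))\,\frac{n^2}{2\Var[Q_R]}.
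\end{align*}
\end{theorem}

The charge variance is $O(R)$ for every Schwartz window \cite{FHKR}. The JLM law is more selective, and the hypothesis of Theorem \ref{th_jlm} is exactly the right one.

\begin{theorem}[The JLM law characterizes Gaussian decay]\label{th_conv}
Let $F$ be given by \eqref{eq_stft} with a Schwartz window $g$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int e^{\varepsilon t^2}(|g(t)|^2+|\hat g(t)|^2)\,dt<\infty$ for some $\varepsilon>0$.
\item[(ii)] There is $c>0$ such that, for every $L\ge1$ and all sufficiently large $R$,
\begin{align*}
\PP\big[|Q_R-R^2|\ge LR\big]\le2e^{-cL^3R}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Holes}
We now disregard the charges and consider the cost of a zero-free disk,
\begin{align*}
\mathcal H(R):=-\log\PP\big[F(z)\ne0\text{ for all }z\in B_R\big].
\end{align*}

\begin{theorem}[Hole probability]\label{th_hole}
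Let $F$ be a GWHF and let $R$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $F$ is of Gaussian type, then
\begin{align*}
cR^4\,\nu(cR^2)\le\mathcal H(R)\le CR^4\,\nu(CR^2).
\end{align*}
\item[(b)] If $F$ has decay order $\beta\in[1,2]$, then $\mathcal H(R)\ge cR^{2+\beta}\nu(cR^\beta)$. If moreover $F$ is given by \eqref{eq_stft} and $|\hat g(s)|\ge c'e^{-C'|s|^\beta}$ on $\RR$ for some $c',C'>0$, then $\mathcal H(R)\le CR^{2+\beta}$.
\end{enumerate}
The constants $c,C>0$ depend only on $F$.
\end{theorem}

\begin{coro}\label{coro_hole}
As $R\to\infty$:
\begin{enumerate}
\item[(i)] $\mathcal H(R)\asymp R^4$ for every window satisfying condition (i) of Theorem \ref{th_conv}, and for Gaussian poly-entire functions of pure or full type;
\item[(ii)] $\mathcal H(R)\asymp R^3$ for the normalized window $g(t)\propto1/\cosh(\pi t)$;
\item[(iii)] $\mathcal H(R)\asymp R^6$ for the twisted kernel $H(z)=e^{-s|z|^2/2}$ with $s>1$;
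\item[(iv)] for each $\alpha\in[3,6]$ there is a GWHF with $\mathcal H(R)\asymp R^\alpha$.
\end{enumerate}
\end{coro}

The kernel in (iii) with $s=1$ is that of the GEF, so the hole exponent jumps from $4$ to $6$ at $s=1$. In contrast, Theorem \ref{th_jlm} applies for all $s\ge1$. The reason is that a charge deviation constrains $F$ along one circle, whereas a hole constrains it on a region, and only a region sees the rank.

\subsection{Methods and earlier work}
For the GEF much is known: besides \cite{NSV,ST}, see \cite{Kr} for overcrowding and \cite{Ni,GN} for sharp constants. Our concern is the non-analytic case, where we know of no previous result on large deviations or holes. Central limit theorems for the winding of stationary Gaussian processes are proved in \cite{BF,ADL}, and one for GWHF is anticipated in \cite{FHKR}. Holes for critical points of stationary fields are studied in \cite{He}; for short-range fields their cost is essentially the volume. It is observed in \cite{NSV} that, among lattices with stretched exponential perturbations, \eqref{eq_jlm} corresponds to Gaussian tails. Theorem \ref{th_conv} is a counterpart for windows.

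Although $F$ is not analytic, under our decay assumptions its restriction to a circle extends holomorphically to an annulus. Jensen's formula then turns a charge deviation into smallness of a mean of $\log|F|$, as in \cite{ST}. There are no independent Taylor coefficients with which to estimate this event. We use instead negative moments of $F$ at suitably sampled points, which are controlled by Gram determinants. On circles, a triangular structure shows that these determinants are essentially at least as large as for the GEF (Lemma \ref{lemma_small}). This step was suggested by the volume computation for Mahler's measure in \cite{CV}. In the plane we sample from a determinantal process, and this is where the effective rank appears.

The decomposition of the circle into nearly independent arcs, and the use of a change of variances for lower bounds, come from \cite{NSV}. Our dyadic argument is in the spirit of \cite{Ts}. The change of variances works for every GWHF of Gaussian type because of an uncertainty principle: under an exponential change of covariance, the mean charge moves at least as much as for the GEF (Lemma \ref{lemma_tilt}).

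\subsection{Organization}
Section \ref{sec_pre} sets up a Fock space model, and Section \ref{sec_prep} studies $F$ on circles. Section \ref{sec_mod} treats moderate fluctuations. Theorems \ref{th_jlm} and \ref{th_clt} are proved in Section \ref{sec_large}, Theorem \ref{th_conv} in Section \ref{sec_conv}, and Theorem \ref{th_hole} in Section \ref{sec_hole}. Section \ref{sec_ex} contains examples, Section \ref{sec_conc} lists open problems, and Section \ref{sec_aux} proves two auxiliary lemmas.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}
Constants $c,C>0$ depend only on $F$ and may change from line to line. We write $dA$ for area measure and $\Av=\frac1{2\pi}\int_0^{2\pi}d\theta$. Inner products are linear in the first variable. The centered charge is $X:=Q_R-R^2$. A standard complex Gaussian variable $\xi_0$ satisfies
\begin{align}\label{eq_ball}
\PP[|\xi_0|\le r]=1-e^{-r^2}\ge(1+r^{-2})^{-1}.
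\end{align}

\subsection{The Fock model}\label{sec_fock}
Given a separable Hilbert space $\KK$, let $\mathcal L=L^2(\C,\pi^{-1}e^{-|\zeta|^2}dA;\KK)$, and let $\FF\subset\mathcal L$ be the subspace of entire functions. Put $e_j(\zeta)=\zeta^j/\sqrt{j!}$. On $\FF$ we consider $a=d/d\zeta$, its adjoint $a^*$ (multiplication by $\zeta$), $N=a^*a$, $\Lambda_\theta=e^{i\theta}a^*+e^{-i\theta}a$, and the unitary operators
\begin{align*}
W(z)u(\zeta)=e^{z\zeta-|z|^2/2}u(\zeta-\bar z).
\end{align*}
They satisfy
\begin{align}\label{eq_weyl}
\begin{gathered}
W(z)W(w)=e^{i\Im(z\bar w)}W(z+w),\qquad W(z)^*aW(z)=a+z,\\
W(ise^{i\theta})=e^{is\Lambda_\theta}\quad(s\in\RR).
\end{gathered}
\end{align}
By the Stone-von Neumann theorem \cite[Chapter 1]{Fo}, every strongly continuous unitary family obeying the first relation is of this form. Twisted shifts act in this way on the Gaussian space of $F$. Thus there are $\KK$ and a unit vector $G\in\FF$ with $H(z)=\ip{W(z)G}{G}$, and we may assume that
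\begin{align*}
F(z)=\xi(W(z)G).
\end{align*}
Here $\xi$ is the linear, circularly symmetric Gaussian process on $\mathcal L$ with $\E[\xi(u)\overline{\xi(u')}]=\ip{u}{u'}$. The measure $\mu_\theta$ is the spectral measure of $\Lambda_\theta$ at $G$.

For $\KK=\C$, the Bargmann transform identifies $\FF$ with $L^2(\RR)$ and $W(x+iy)$ with
\begin{align}\label{eq_schr}
\gamma(t)\mapsto e^{-ixy+2\sqrt\pi iyt}\,\gamma(t-x/\sqrt\pi).
\end{align}
Then \eqref{eq_stft} corresponds to $G=\bar g$. In general we use the Schmidt decomposition $G=\sum_k\sqrt{p_k}\,\gamma_k\otimes\kk_k$, with orthonormal scalar functions $\gamma_k$ and orthonormal $\kk_k\in\KK$. It gives
\begin{align}\label{eq_series}
F(z)=\sum_{j\ge0,\,k\ge1}\xi_{jk}\sqrt{\pi p_k}\,\psi_{jk}(z),\qquad\psi_{jk}(z):=\pi^{-1/2}\ip{W(z)\gamma_k}{e_j},
\end{align}
with independent standard complex Gaussians $\xi_{jk}$. The functions $\psi_{jk}$ are orthonormal in $L^2(\C)$, by Moyal's identity \cite[Chapter 1]{Fo}.

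The second relation in \eqref{eq_weyl} gives
\begin{align}\label{eq_comm}
z\ip{W(z)u}{u'}=\ip{W(z)u}{a^*u'}-\ip{W(z)au}{u'}.
\end{align}
Applying this twice, we obtain
\begin{align}\label{eq_decay}
|\ip{W(z)u}{u'}|\le C(1+|z|^2)^{-1}\|(N+1)u\|\,\|(N+1)u'\|.
\end{align}

\subsection{Phase space decay}
Let $Z$ be a complex random variable with density $\pi^{-1}e^{-|\zeta|^2}\|G(\zeta)\|_\KK^2$. The variable associated in the same way with $W(z)G$ is $Z+\bar z$. The adjoint of multiplication by $e^{-z\zeta}$ is $u\mapsto u(\cdot-\bar z)$. Hence $\E[e^{zZ-\bar z\bar Z}]=e^{-|z|^2/2}H(z)$, first for polynomial $G$ and then by density. In other words,
\begin{align}\label{eq_husimi}
2\Re(e^{i\theta}Z)\text{ has the law of }\mu_\theta\text{ convolved with the standard normal law.}
\end{align}
In particular,
\begin{align}\label{eq_mutail}
\mu_\theta(|\lambda|>b)\le2\,\PP[|Z|>b/2],
\end{align}
and $F$ has decay order $\beta$ if and only if $\E[e^{\varepsilon|Z|^\beta}]<\infty$ for some $\varepsilon>0$.

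\begin{lemma}\label{lemma_decay}
Let $F$ have decay order $\beta\in[1,2]$.
\begin{enumerate}
\item[(a)] Let $\GG(\rho):=\sup_{|s|\le\rho}\|(N+1)G(\cdot+s)\|$. If $\beta>1$, then $\GG(\rho)\le C\exp(C\rho^{\beta/(\beta-1)})$. If $\beta=1$, then $\GG(\rho)<\infty$ for small $\rho$.
\item[(b)] If $|z|\le R$ and $j\ge30R^2$, then $\|1_{N\ge j}W(z)G\|\le C\exp(-cj^{\beta/2})$. Moreover, $p_k\le C\exp(-ck^{\beta/2})$.
\item[(c)] If $\beta=2$, there is $\tau_0\in(0,1/4]$ such that, for $u=G$ and $u=\Lambda_\theta G$,
\begin{align*}
\|e^{2\tau_0N}u\|\le C,\qquad\|1_{\{|\zeta-\bar z|>\ell\}}W(z)u\|_{\mathcal L}\le Ce^{-c\ell^2}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Since $a^k(a^*)^k=(N+1)\cdots(N+k)$, for $k\ge1$ we have
\begin{align}\label{eq_mom}
\|(N+1)^{k/2}W(z)G\|\le\big(\E|Z+\bar z|^{2k}\big)^{1/2}\le(|z|+Ck^{1/\beta})^k.
\end{align}
With $z=0$ this gives $\|(N+1)a^kG\|\le C^{k+1}(k!)^{1/\beta}$, and (a) follows from $G(\cdot+s)=\sum_ks^ka^kG/k!$.

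For (b), divide \eqref{eq_mom} by $j^{k/2}$ and take $k=\lfloor cj^{\beta/2}\rfloor$ with $c$ small, so that $|z|+Ck^{1/\beta}\le\sqrt j/e$. The bound on $p_k$ follows because $1_{N<j}G$ has Schmidt rank at most $j$, and so $p_{j+1}\le\|1_{N\ge j}G\|^2$.

The first bound in (c) follows from (b) with $z=0$. The second follows from the first and the identity $\|e^{\varepsilon|\zeta|^2/2}u\|^2_{\mathcal L}=\|(1-\varepsilon)^{-(N+1)/2}u\|^2$.
\end{proof}

\section{Preparatory Calculations on Circles}\label{sec_prep}

\subsection{Mean charge under a change of covariance}
For $z=Re^{i\theta}$, let $v=W(z)G$ and $\dot v=W(z)\Lambda_\theta G$. Direct differentiation gives
\begin{align}\label{eq_der}
\partial_\theta v=i(R^2v+R\dot v).
\end{align}
Almost surely $F$ has no zeros on $\partial B_R$, and therefore
\begin{align}\label{eq_X}
X=R\,\Av\Re\frac{\xi(\dot v)}{\xi(v)}.
\end{align}
Suppose that $\xi$ is given the covariance $\ip{\Sigma u}{u'}$, where $\Sigma$ is a positive, bounded and invertible operator on $\FF$. By Gaussian regression, the mean of \eqref{eq_X} becomes $R\,\mm(\Sigma)$, where
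\begin{align*}
\mm(\Sigma):=\Av\frac{\Re\ip{\Sigma\dot v}{v}}{\ip{\Sigma v}{v}}.
\end{align*}
This expression does not change if $\Sigma$ is multiplied by a positive constant. We also use it for unbounded $\Sigma$.

\begin{lemma}\label{lemma_tilt}
Let $F$ be of Gaussian type and $0<|\tau|\le\tau_0$. Then, for $u=v$ and $u=\dot v$,
\begin{align}\label{eq_mgf}
\|e^{\tau(N-R^2)}u\|\le Ce^{C\tau^2R^2}.
\end{align}
Moreover,
\begin{align}\label{eq_up}
\sgn(\tau)\,\mm(e^{2\tau N})\ge|e^{2\tau}-1|\,R\ge\tfrac32|\tau|R.
\end{align}
\end{lemma}
\begin{proof}
The operator $e^{\tau N}$ is the dilation $u\mapsto u(e^\tau\,\cdot)$. Hence
\begin{align*}
e^{\tau N}v=e^{(e^{2\tau}-1)R^2/2}\,W(e^\tau z)h_z,\qquad h_z(\zeta):=G\big(e^\tau\zeta+(e^{2\tau}-1)\bar z\big).
\end{align*}
By Lemma \ref{lemma_decay}(c), $\|e^{\tau N}a^kG\|\le C^{k+1}\sqrt{k!}$. Taylor expansion gives $\|h_z\|\le Ce^{C\tau^2R^2}$, which proves \eqref{eq_mgf} for $v$. For $\dot v$, replace $G$ by $\Lambda_\theta G$.

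We have $R\partial_Rh_z=2\sinh\tau\cdot\bar z\,ah_z$ and $\partial_\theta h_z=-iR\partial_Rh_z$. Let $b=\Re\ip{\bar z\,ah_z}{h_z}/\|h_z\|^2$. We compute $\Im\ip{\partial_\theta e^{\tau N}v}{e^{\tau N}v}/\|e^{\tau N}v\|^2$ in two ways, applying \eqref{eq_der} once to $W(z)$ and once to $W(e^\tau z)$. Averaging in $\theta$ gives
\begin{align*}
R^2+R\,\mm(e^{2\tau N})=e^{2\tau}R^2+(2e^\tau-2\sinh\tau)\Av b=e^{2\tau}R^2+2\cosh\tau\Av b.
\end{align*}
The map $z\mapsto h_z$ is antiholomorphic, so $\log\|h_z\|$ is subharmonic. Thus
\begin{align*}
2\sinh\tau\Av b=R\partial_R\Av\log\|h_z\|\ge0,
\end{align*}
and \eqref{eq_up} follows.
\end{proof}

\subsection{Holomorphic extension from a circle}
Let $F$ have decay order $\beta$. For $w=e^{t+i\theta}$ define $v(w)$ by
\begin{align}\label{eq_vw}
v(w)(\zeta):=e^{Rw\zeta-R^2/2}\,G(\zeta-R/w).
\end{align}
For $t=0$ this is the vector $v$ above. Equivalently,
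\begin{align}\label{eq_vw2}
v(w)=e^{R^2(|w|^2-1)/2}\,W(Rw)\big[G(\cdot+s)\big],\qquad s=R(\bar w-1/w).
\end{align}
Since $|s|=2R|\sinh t|$,
\begin{align*}
\|v(w)\|^2\le\VV(t):=e^{R^2(e^{2t}-1)}\,\GG(2R|\sinh t|)^2.
\end{align*}
On any open annulus where $\VV$ is finite, $v(w)$ is holomorphic. There $f(w):=\xi(v(w))$ is a Gaussian analytic function, and $f(e^{i\theta})=F(Re^{i\theta})$. If $F$ is of Gaussian type, the annulus is $\C\setminus\{0\}$ and
\begin{align}\label{eq_V}
\log\VV(t)\le2R^2t+C+CR^2\sinh^2t,\qquad t\in\RR.
\end{align}
Let $M(t):=\Av\log|f(e^{t+i\theta})|$. By Jensen's formula $M$ is convex, and $M'(0)$ is the winding number $Q_R$. Hence
\begin{align}\label{eq_jensen}
M(t)\ge M(0)+Q_R\,t.
\end{align}

\subsection{Tails of the circular means}

\begin{lemma}\label{lemma_big}
Let $F$ be of Gaussian type, $t\in\RR$, $x\ge2$ and $\varrho=\max(1,Re^t)$. Then
\begin{align*}
\PP\big[2M(t)\ge\log\VV(t)+x\big]\le\exp(-c\varrho e^x).
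\end{align*}
\end{lemma}
\begin{proof}
We have $2M(t)\le\log Y$, where $Y=\Av|f(e^{t+i\theta})|^2$. The variable $Y$ has the law of $\sum_i\lambda_i|\xi_i|^2$, where $\lambda_i$ are the eigenvalues of the covariance operator of $f$ on $\{|w|=e^t\}$ and $\xi_i$ are independent standard complex Gaussians. Their sum satisfies $\sum_i\lambda_i\le\VV(t)$. By \eqref{eq_vw2} and \eqref{eq_decay}, the covariance kernel is bounded by $C\VV(t)(1+R^2|w-w'|^2)^{-1}$. Schur's test gives $\lambda_i\le C_1\VV(t)/\varrho$. Therefore $\E\exp\big(\varrho Y/(2C_1\VV(t))\big)\le e^{\varrho/C_1}$, and Markov's inequality completes the proof.
\end{proof}

Let $\pi_j:=e^{-R^2}R^{2j}/j!$. For the GEF these are the variances of the Fourier coefficients of $F$ on $\partial B_R$. The next lemma says that they control the lower tail of $M(0)$ for every GWHF.

\begin{lemma}\label{lemma_small}
Let $F$ be any GWHF. There is $c_0>0$ such that, for all $R,D>0$ and every set $J$ of $d$ consecutive non-negative integers,
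\begin{align*}
\PP\big[2\Av\log|F(Re^{i\theta})|\le-D\big]\le\exp\Big(-\frac12\sum_{j\in J}\big(D+\log(c_0\,d\,\pi_j)\big)\Big).
\end{align*}
\end{lemma}
\begin{proof}
Replacing $G$ by $W(s)G$ translates $|F|$ and so preserves its law. We may thus assume that $G(0)\ne0$. Let $\kk=G(0)/\|G(0)\|$, and let $\phi_j(w)$ be the coefficient of $e_j$ in the entire function $\ip{v(w)(\zeta)}{\kk}_\KK$. By \eqref{eq_vw},
\begin{align*}
\phi_j(w)=\sqrt{\pi_j}\,w^j\sum_{i=0}^j\binom ji(Rw)^{-i}\ip{G^{(i)}(-R/w)}{\kk}_\KK.
\end{align*}
So $w^{-j}\phi_j(w)$ is holomorphic on $\{0<|w|\le\infty\}$, with value $\sqrt{\pi_j}\,\|G(0)\|$ at infinity. Let $\omega=e^{2\pi i/d}$ and
\begin{align*}
\Delta(w):=\det\big[w^{-j}\phi_j(w\omega^l)\big]_{j\in J,\ 0\le l<d}.
\end{align*}
Since $|\det[\omega^{jl}]|=d^{d/2}$, subharmonicity on $\{|w|>1\}\cup\{\infty\}$ gives
\begin{align*}
\Av\log|\Delta(e^{i\theta})|^2\ge\log|\Delta(\infty)|^2=\sum_{j\in J}\log\big(d\,\pi_j\|G(0)\|^2\big).
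\end{align*}
The covariance matrix of $F$ at the points $Re^{i\theta}\omega^l$ is the Gram matrix of the vectors $v(e^{i\theta}\omega^l)$. Projecting these vectors onto the span of $e_j\otimes\kk$, $j\in J$, shows that its determinant is at least $|\Delta(e^{i\theta})|^2$. We apply Lemma \ref{lemma_neg} to these points, with $\theta$ uniformly distributed, and get
\begin{align*}
\E\exp\big(-d\Av\log|F(Re^{i\theta})|\big)\le\prod_{j\in J}\big(\pi^{-1}d\,\pi_j\|G(0)\|^2\big)^{-1/2}.
\end{align*}
The claim follows from Markov's inequality.
\end{proof}

\section{Moderate Fluctuations}\label{sec_mod}
In this section $F$ is of Gaussian type and $R$ is large. We prove the following.

\begin{prop}\label{prop_mod}
There is $\lambda_0>0$ such that $\log\E[e^{\lambda X}]\le C\lambda^2R$ for $|\lambda|\le\lambda_0$. Moreover, as $R\to\infty$ and $\lambda\to0$,
\begin{align*}
\log\E[e^{\lambda X}]=\tfrac12\lambda^2\big(\Var[Q_R]+o(R)\big).
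\end{align*}
\end{prop}

\subsection{Winding along an arc}
Let $\phi(s):=e^{-iRs}f(e^{is/R})$. This is an entire function of $s$, and \eqref{eq_V} gives
\begin{align}\label{eq_phi}
\E|\phi(s)|^2\le Ce^{C(\Im s)^2},\qquad|\Im s|\le R.
\end{align}
We identify an interval $I\subset[0,2\pi R]$ with an arc of $\partial B_R$, and denote the increment of $\arg\phi$ over $I$ by $\Delta_I$. By \eqref{eq_der},
\begin{align*}
\Delta_I=\int_I\Re\frac{\xi(\dot v)}{\xi(v)}\,ds,\qquad\Delta_{[0,2\pi R]}=2\pi X.
\end{align*}
Let $\mathcal A_I$ be the $\sigma$-algebra generated by the variables $\xi(u)$, with $u\in\mathcal L$ supported on $\{\zeta:\operatorname{dist}(\bar\zeta,I)\le|I|\}$.

\begin{lemma}\label{lemma_arc}
If $I$ has length $\ell\in[1,R]$, then
\begin{align*}
\E\exp\big(\ell^{1/4}|\Delta_I|\big)\le e^{C\ell^{3/2}},\qquad\E\big|\Delta_I-\E[\Delta_I\,|\,\mathcal A_I]\big|\le Ce^{-c\ell^2}.
\end{align*}
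\end{lemma}
\begin{proof}
\noindent{\bf Step 1.} \emph{(Exponential moment).}
By \eqref{eq_decay} we can fix $y_0$ so large that the values of $F$ at $y_0$-separated points of a half circle always have covariance matrix at least $\frac12\mathrm{Id}$. Let $C_1$ be the constant of Lemma \ref{lemma_back}, $b=\lceil2C_1\ell^{1/4}\rceil$ and $y=by_0$. Cover $I$ by $m=\lceil\ell/y\rceil$ consecutive half-open intervals $J_i$ of length $y$. Each contains $b$ points $s_{ij}$ of $y_0\mathbb Z$, and $mb\le C\ell$.

Let $M_i$ be the supremum of $|\phi|$ on the complex $2y$-neighborhood of $J_i$. Apply Lemma \ref{lemma_back} at the point $s_{ij}\in J_i$ where $|\phi|$ is largest, and sum over $i$. This yields
\begin{align*}
\exp\big(\ell^{1/4}|\Delta_I|\big)\le\prod_i(eM_i)^{b/2}\prod_{i,j}|\phi(s_{ij})|^{-1/2}.
\end{align*}
By Lemma \ref{lemma_neg}, $\E\prod_{i,j}|\phi(s_{ij})|^{-1}\le C^{mb}$. The mean value inequality on disks of radius $y$, together with \eqref{eq_phi}, gives $(\E M_i^q)^{1/q}\le C\sqrt q\,e^{Cy^2}$ for $q\ge1$. The Cauchy-Schwarz and H\"older inequalities now bound the expectation by $(C\sqrt{mb}\,e^{Cy^2})^{mb}\le e^{C\ell^{3/2}}$.

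\noindent{\bf Step 2.} \emph{(Localization).}
Let $\xi'$ be obtained from $\xi$ by resampling it independently off the set that defines $\mathcal A_I$. Fix a point of $I$, and write $U=\xi(\dot v)$, $V=\xi(v)$, $U'=\xi'(\dot v)$ and $V'=\xi'(v)$. By Lemma \ref{lemma_decay}(c), $U-U'$ and $V-V'$ have $L^2$ norm at most $\delta=Ce^{-c\ell^2}$. Let $T=|U/V-U'/V'|$. Since $1/V\in L^p$ for $p<2$, H\"older's inequality gives
\begin{align*}
\|T\|_{3/2}\le C,\qquad\|T\|_{1/2}\le\|UV'-U'V\|_2\,\|1/V\|_{4/3}\,\|1/V'\|_{4/3}\le C\delta.
\end{align*}
Hence $\|T\|_1\le\|T\|_{1/2}^{1/4}\|T\|_{3/2}^{3/4}\le C\delta^{1/4}$. We integrate over $I$ and take the conditional expectation given $\xi$ to obtain the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop_mod}}

\noindent{\bf Step 1.} \emph{(Dyadic decomposition).}
Divide the circle into $8$ equal arcs, and halve them repeatedly until their length $\ell_0$ lies in $[1,2)$. We obtain partitions $\mathcal D_0,\dots,\mathcal D_K$, where $\mathcal D_k$ consists of arcs of length $\ell_k=2^k\ell_0$. For $I\in\mathcal D_k$ let
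\begin{align*}
U_I=\E[\Delta_I\,|\,\mathcal A_I]-\E\Delta_I\quad(k<K),\qquad U_I=\Delta_I-\E\Delta_I\quad(k=K).
\end{align*}
Put $S_k=\sum_{I\in\mathcal D_k}U_I$ and $S_{-1}=0$, so that $S_K=2\pi X$. Then $S_k-S_{k-1}=\sum_{I\in\mathcal D_k}V_I$. Here $V_I=U_I$ if $k=0$, and otherwise $V_I=U_I-U_{I'}-U_{I''}$, where $I',I''$ are the halves of $I$.

The variable $V_I$ is centered, and it is $\mathcal A_I$-measurable if $k<K$. Writing $\ell=\ell_k$, Lemma \ref{lemma_arc} and the inequalities of Jensen and H\"older give
\begin{align*}
\E|V_I|\le Ce^{-c\ell^2},\qquad\E\exp\big(\ell^{1/4}|V_I|/6\big)\le e^{C\ell^{3/2}}.
\end{align*}
Therefore, for $|\lambda|\le\ell^{1/4}/24$,
\begin{align*}
\E e^{\lambda V_I}\le1+\lambda^2(\E|V_I|)^{1/2}\big(\E|V_I|^3e^{2|\lambda V_I|}\big)^{1/2}\le1+C\lambda^2e^{-c\ell^2}.
\end{align*}
Two arcs of $\mathcal D_k$ that are separated on both sides by at least four others have independent $\sigma$-algebras. So the variables $V_I$, $I\in\mathcal D_k$, split into $8$ families, each of which is independent. (For $k=K$ the families are singletons.) By H\"older's inequality,
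\begin{align*}
\log\E e^{\lambda(S_k-S_{k-1})}\le C\lambda^2Re^{-c4^k},\qquad|\lambda|\le c\,2^{k/4}.
\end{align*}
We apply H\"older's inequality once more, with weights proportional to $2^{-k/4}$. It follows that, for $-1\le j<K$,
\begin{align}\label{eq_rem}
\log\E e^{\lambda(S_K-S_j)}\le C\lambda^2Re^{-c4^j},\qquad|\lambda|\le c.
\end{align}
The case $j=-1$ is the first claim. In particular $\Var[Q_R]\le CR$.

\noindent{\bf Step 2.} \emph{(The constant).}
Fix $\varepsilon\in(0,1/2)$ and large integers $j$ and $q$. Group the arcs of $\mathcal D_j$ into runs of between $q$ and $2q$ arcs, separated by gaps of four arcs. Write $S_j=S'+S''$, where $S'$ is the contribution of the runs.

The contributions of different gaps are independent, so $\log\E e^{\lambda S''}\le C_j\lambda^2R/q$ for small $\lambda$. We choose first $j$ and then $q$ large, and use \eqref{eq_rem}. Then $E:=2\pi X-S'$ satisfies $\log\E e^{\lambda E}\le\varepsilon^2\lambda^2R$ for $|\lambda|\le\lambda(\varepsilon)$. In particular $\Var[S']=\Var[2\pi X]+O(\varepsilon R)$.

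The contributions of different runs are also independent. They are centered and have an exponential moment bounded in terms of $\varepsilon$. Hence
\begin{align*}
\log\E e^{\lambda S'}=\tfrac12\lambda^2\Var[S']+O_\varepsilon(|\lambda|^3R).
\end{align*}
Apply H\"older's inequality with weights $1-\varepsilon$ and $\varepsilon$, both to $2\pi X=S'+E$ and to $S'=2\pi X-E$. This gives
\begin{align*}
\log\E e^{2\pi\lambda X}=\tfrac12\lambda^2\Var[2\pi X]+O(\varepsilon\lambda^2R)+O_\varepsilon(|\lambda|^3R).
\end{align*}
Since $\varepsilon$ is arbitrary, the second claim follows.\qed

\section{Large Fluctuations}\label{sec_large}

\subsection{Proof of Theorem \ref{th_jlm}(a)}
Let $C_0$ be a large constant, chosen below. For $n\le C_0R$ the bound follows from Proposition \ref{prop_mod} and Markov's inequality. The range $R^2\le n\le C_0R^2$ follows from the case $n=R^2$. Two ranges remain.

Suppose that $\pm X\ge n$. Let $t$ have the same sign as $X$, and put $D=n|t|$. By \eqref{eq_jensen}, $2M(0)\le2M(t)-2R^2t-2D$. We will choose $t$ so that
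\begin{align}\label{eq_t}
C+CR^2\sinh^2t\le D/2,\qquad D\ge4,
\end{align}
where $C$ is the constant in \eqref{eq_V}. Then either $2M(t)\ge\log\VV(t)+D/2$ or $2M(0)\le-D$.

Let $J$ consist of $d=\lceil\eta n\rceil$ consecutive integers starting at $\lceil R^2\rceil$, where $\eta$ is a small constant. If
\begin{align}\label{eq_J}
\log(c_0\,d\,\pi_j)\ge-D/2,\qquad j\in J,
\end{align}
then Lemmas \ref{lemma_big} and \ref{lemma_small} give
\begin{align}\label{eq_two}
\PP[\pm X\ge n]\le\exp(-c\varrho e^{D/2})+\exp(-\eta nD/4).
\end{align}
To check \eqref{eq_J} we use Stirling's formula in the form
\begin{align*}
\pi_j\ge cj^{-1/2}\exp\Big(-\min\big\{(j-R^2)^2/R^2,\ j\log(j/R^2)\big\}\Big),\qquad j\ge R^2.
\end{align*}

If $C_0R\le n\le R^2$, take $|t|=\delta n/R^2$, so that $D=\delta n^2/R^2$ and $\varrho\ge R/e$. For $j\in J$ we have $\log(c_0d\pi_j)\ge\log(c\eta)-4\eta^2n^2/R^2$. Thus \eqref{eq_t} and \eqref{eq_J} hold if we choose $\delta$ small, then $\eta$ small, and then $C_0$ large. Both terms in \eqref{eq_two} are at most $\exp(-cn^3/R^2)$.

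If $n\ge C_0R^2$, take $|t|=\frac14\log(n/R^2)$. Then $R^2\sinh^2t\le R\sqrt n$, so \eqref{eq_t} holds for large $C_0$. If $C_0\ge1/\eta$, then $j\le3\eta n$ on $J$, and $\log(c_0d\pi_j)\ge-C-3\eta n\log(n/R^2)$. So \eqref{eq_J} holds for small $\eta$. Both terms in \eqref{eq_two} are at most $\exp(-cn^2\log(n/R^2))$.\qed

\subsection{Proof of Theorem \ref{th_jlm}(b)}
We replace the covariance $e^{2\tau N}$ of Lemma \ref{lemma_tilt} by a finite rank perturbation of the identity that has nearly the same mean charge. Let $A$ be a large constant, and set
\begin{align*}
y=\pm2n/R,\qquad\tau=y/R,\qquad Y=1+|y|,\qquad B=ARY.
\end{align*}
We may assume that $R\ge A$ and $|\tau|\le\min(\tau_0,1/A)$. Then $B\le2R^2$. In Steps 1 and 2 the constants do not depend on $A$.

\noindent{\bf Step 1.} \emph{(Two truncations).}
Let $\sigma=c_1B/R^2$, where $c_1\le\tau_0/2$ is a small constant. For $A\ge4/c_1$ we have $\sigma\ge4|\tau|$ and $\sigma R\ge1$.

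Let $S=e^{2\tau(N-R^2)}$. Define $S_B$ in the same way, but with $N-R^2$ replaced by the nearest point of $[-B,B]$. On an eigenspace of $N$ where $r=|N-R^2|>B$,
\begin{align*}
|S-S_B|\le2|\tau|re^{2|\tau|r}\le C|y|e^{-\sigma B}e^{2\sigma r}.
\end{align*}
We use \eqref{eq_mgf} with $\pm\sigma$ in place of $\tau$. If $c_1$ is small, then for $u\in\{v,\dot v\}$,
\begin{align}\label{eq_err1}
|\ip{(S-S_B)u}{v}|\le C|y|e^{-\sigma B+C\sigma^2R^2}\le C|y|e^{-cA^2Y^2}.
\end{align}

Next, write $v(w)=\sum_{m\in\mathbb Z}v_mw^m$. By \eqref{eq_der}, the Fourier coefficients of $\dot v$ are $(m-R^2)v_m/R$. Parseval's identity and \eqref{eq_V} give $\sum_m\|v_m\|^2e^{2\sigma|m-R^2|}\le Ce^{C\sigma^2R^2}$. Let $P$ be the orthogonal projection onto the span of the $v_m$ with $|m-R^2|\le B$. Then
\begin{align}\label{eq_err2}
\begin{aligned}
\Av\big(\|(1-P)v\|^2+\|(1-P)\dot v\|^2\big)&\le\sum_{|m-R^2|>B}\Big(1+\frac{(m-R^2)^2}{R^2}\Big)\|v_m\|^2\\
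&\le Ce^{-cA^2Y^2}.
\end{aligned}
\end{align}

\noindent{\bf Step 2.} \emph{(The mean charge).}
Let $\widetilde\Sigma=PS_BP+e^{2|\tau|B}(1-P)$. Put $T=S_B-1$ and $\eta=e^{2|\tau|B}-1$, so that $\|T\|\le\eta\le|y|e^{4AY^2}$. We have
\begin{align*}
\widetilde\Sigma-S_B=\eta(1-P)-(1-P)T-PT(1-P).
\end{align*}
Together with \eqref{eq_err1} and \eqref{eq_err2}, this gives
\begin{align*}
\Av|\ip{(\widetilde\Sigma-S)u}{v}|\le C|y|e^{4AY^2-cA^2Y^2},\qquad u\in\{v,\dot v\}.
\end{align*}
We also have the pointwise bounds
\begin{align*}
\ip{\widetilde\Sigma v}{v}\ge e^{-2AY^2},\qquad|\ip{S\dot v}{v}|\le Ce^{Cy^2},\qquad\ip{Sv}{v}\ge e^{-C|y|}.
\end{align*}
The second is a consequence of \eqref{eq_mgf}. The third follows from Jensen's inequality, since $\ip{(N-R^2)v}{v}=\ip{(N+R\Lambda_\theta)G}{G}=O(R)$. Consequently
\begin{align*}
|\mm(\widetilde\Sigma)-\mm(S)|\le C|y|e^{CAY^2-cA^2Y^2}\le|y|/2
\end{align*}
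for large $A$, which we now fix. By \eqref{eq_up}, $\pm R\,\mm(\widetilde\Sigma)\ge R|y|=2n$.

\noindent{\bf Step 3.} \emph{(Entropy).}
Let $\PP_*$ be the law under which $\xi$ has covariance $\Sigma=e^{-2|\tau|B}\widetilde\Sigma$ on $\FF$. By Step 2, $\pm\E_*X\ge2n$. At most $2B+1$ eigenvalues $s$ of $\Sigma$ differ from $1$, and they lie in $[e^{-4|\tau|B},1]$. The relative entropy of $\PP_*$ with respect to $\PP$ is therefore
\begin{align*}
\mathrm{Ent}=\sum_s(s-1-\log s)&\le(2B+1)\min\{4|\tau|B,(4|\tau|B)^2\}\\
&\le CR(y^2+|y|^3)\le C\Phi_R(n).
\end{align*}
We use the entropy inequality $\E_*U\le\mathrm{Ent}+\log\E e^U$, valid for every random variable $U\ge0$. By part (a), $\E e^{c\Phi_R(|X|)}\le C$ for small $c$. Since $\Phi_R(n)\ge1$, it follows that $\E_*\Phi_R(|X|)\le C\Phi_R(n)$. The function $\Phi_R(x)/x^2$ is non-decreasing, so
\begin{align*}
\E_*X^2\le n^2\big(1+\E_*\Phi_R(|X|)/\Phi_R(n)\big)\le Cn^2.
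\end{align*}
By the Cauchy-Schwarz inequality, the event $\mathcal E=\{\pm X\ge n\}$ has $\PP_*[\mathcal E]\ge c$. The entropy inequality with $U=1_{\mathcal E}\log(1/\PP[\mathcal E])$ now gives $c\log(1/\PP[\mathcal E])\le\mathrm{Ent}+\log2\le C\Phi_R(n)$.\qed

\subsection{Proof of Theorem \ref{th_jlm}(c)}
By part (b), it suffices to show that $\PP[Q_R=j]\ge\exp(-Cj^2\log(j/R^2))$ for integers $j\ge C_0R^2$, where $C_0$ is a large constant.

Since $H$ is radial, $f$ is rotation invariant in law on the unit circle. Its Fourier coefficients $\xi(v_m)$ are thus independent, with variances $\sigma_m^2=\|v_m\|^2$. We use $\sigma_m^2\le\VV(t)e^{-2mt}$ with $e^{2|t|}=j/R^2$ and $mt\ge0$. This gives
\begin{align*}
\sigma_m^2\le e^{Cj}(j/R^2)^{-|m|}.
\end{align*}
For a lower bound, write $G=\sum_ke_k\otimes G_k$ and fix $k$ with $G_k\ne0$. The identity $W(Re^{i\theta})=e^{i\theta N}W(R)e^{-i\theta N}$ and the Laguerre formula \cite[Theorem 1.104]{Fo} give
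\begin{align*}
\sigma_j^2\ge\|G_k\|^2|\ip{W(R)e_k}{e_{j+k}}|^2=\|G_k\|^2e^{-R^2}R^{2j}\frac{k!}{(j+k)!}L_k^{(j)}(R^2)^2.
\end{align*}
Here $L_k^{(j)}(x)=\sum_{i=0}^k\binom{k+j}{k-i}(-x)^i/i!$. If $j\ge2kR^2$, each term of $L_k^{(j)}(R^2)$ is at most half the previous one in modulus, so $L_k^{(j)}(R^2)\ge1/2$. Hence $\sigma_j^2\ge(j/R^2)^{-Cj}$.

Suppose that $|\xi(v_j)|\ge\sigma_j$ and that $|\xi(v_m)|\le\sigma_j/(4(m-j)^2)$ for all $m\ne j$. Then the $j$th term dominates the sum of the others on the unit circle, and $Q_R=j$. By \eqref{eq_ball},
\begin{align*}
-\log\PP[Q_R=j]\le1+\sum_{m\ne j}\log\big(1+16(m-j)^4\sigma_m^2/\sigma_j^2\big).
\end{align*}
For a large constant $C'$, the terms with $|m|>C'j$ contribute $O(1)$. Each of the others is $O(j\log(j/R^2))$.\qed

\subsection{Proof of Theorem \ref{th_clt}}
Theorem \ref{th_jlm}(b) with $n=\sqrt R$ gives $\Var[Q_R]\ge cR$. By Proposition \ref{prop_mod}, $\Var[Q_R]\asymp R$ and
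\begin{align*}
\log\E e^{\lambda X}=\big(\tfrac12+o(1)\big)\lambda^2\Var[Q_R]
\end{align*}
as $R\to\infty$ and $\lambda\to0$. Taking $\lambda=s/\sqrt{\Var[Q_R]}$, $s\in\RR$, proves the central limit theorem. Taking $\lambda=sn/\Var[Q_R]$ shows that the scaled cumulant generating function of $X/n$, at speed $n^2/\Var[Q_R]$, tends to $s^2/2$. The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the last claim.\qed

\section{Windows without Gaussian Decay}\label{sec_conv}

\begin{proof}[Proof of Theorem \ref{th_conv}]
Theorem \ref{th_jlm}(a) shows that (i) implies (ii). Suppose that (i) fails, and fix $\delta\in(0,1/20)$. We will find $L\ge1$ such that $\PP[X\ge LR]\ge\exp(-C\delta L^3R)$ for all large $R$, with an absolute constant $C$. Since $\delta$ is arbitrary, this contradicts (ii).

\noindent{\bf Step 1.} \emph{(Choice of scale).}
Let $T(r)=\PP[|Z|>r]$. Since (i) fails, there are arbitrarily large $r_0$ with $T(r_0)\ge e^{-\delta r_0^2}$. Since $g$ is Schwartz, $r^4T(r)\to0$. Let $r$ maximize $r^4T(r)$ on $[r_0,\infty)$, and put $\varepsilon=T(r)$. The function $r^4e^{-\delta r^2}$ is eventually decreasing, so for large $r_0$ we have $e^{-\delta r^2}\le\varepsilon\le1/2$. Also $T(r')\le\varepsilon(r/r')^4$ for $r'\ge r$. By \eqref{eq_mutail}, $\mu_\theta(|\lambda|>b)\le32\varepsilon(r/b)^4$ for $b\ge2r$. Hence, for every $\theta$,
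\begin{align}\label{eq_left}
\mu_\theta(\lambda\le-40r)\le\varepsilon,\qquad\int_{\lambda\le-40r}|\lambda|\,d\mu_\theta\le\frac{\varepsilon r}{1500}.
\end{align}
If $|Z|>r$, then $2\Re(i^je^{i\theta}Z)>\sqrt2\,r$ for some $j\in\{0,1,2,3\}$. By \eqref{eq_husimi}, one of the four angles $\theta'=\theta+j\pi/2$ therefore satisfies
\begin{align}\label{eq_right}
\mu_{\theta'}(\lambda\ge r)\ge\varepsilon/4-e^{-r^2/12}\ge\varepsilon/5.
\end{align}
Thus \eqref{eq_right} holds on at least a quarter of the circle.

\noindent{\bf Step 2.} \emph{(The mean charge).}
Let $\chi=\varepsilon$ on $(-40r,r)$ and $\chi=1$ elsewhere, and let $\Sigma=\chi((N-R^2)/R)$. By \eqref{eq_weyl},
\begin{align*}
W(z)^*\Sigma W(z)=\chi(\Lambda_\theta+N/R),\qquad z=Re^{i\theta}.
\end{align*}
As $R\to\infty$, $\Lambda_\theta+N/R\to\Lambda_\theta$ on polynomials, which form a common core. So the convergence holds in the strong resolvent sense. Since $\Lambda_\theta$ has no eigenvalues, spectral projections of intervals converge strongly \cite[Theorems VIII.24 and VIII.25]{RS}. By dominated convergence,
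\begin{align*}
\lim_{R\to\infty}\mm(\Sigma)=\Av m(\theta),\qquad m(\theta):=\frac{\int\lambda\chi\,d\mu_\theta}{\int\chi\,d\mu_\theta}.
\end{align*}
Write $\chi=\varepsilon+(1-\varepsilon)(1_{\lambda\ge r}+1_{\lambda\le-40r})$ and $q_\theta=\mu_\theta(\lambda\ge r)$. Let $C_g=\sup_\theta|\int\lambda\,d\mu_\theta|$. By \eqref{eq_left},
\begin{align*}
m(\theta)\ge-C_g-\frac r{1500}+\frac r2\cdot\frac{q_\theta}{2\varepsilon+q_\theta}.
\end{align*}
By \eqref{eq_right}, $\Av m(\theta)\ge r/88-r/1500-C_g\ge r/100$ if $r_0$ is large. Set $L=r/300$. Then $\mm(\Sigma)\ge2L$ for large $R$.

\noindent{\bf Step 3.} \emph{(Conclusion).}
Let $\PP_*$ be the law under which $\xi$ has covariance $\Sigma$. Then $\E_*X\ge2LR$. By \eqref{eq_X} and Minkowski's inequality, $(\E_*|X|^{3/2})^{2/3}\le C_\varepsilon R$. H\"older's inequality gives $\PP_*[X\ge LR]\ge c_\varepsilon>0$, uniformly for large $R$. Since $\KK=\C$, the operator $\Sigma$ has $d\le41rR+1$ eigenvalues equal to $\varepsilon$, and the others equal $1$. Hence $d\PP_*/d\PP\le\varepsilon^{-d}$. For large $R$ we conclude that
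\begin{align*}
\PP[X\ge LR]\ge c_\varepsilon\,\varepsilon^d\ge\exp(-42\delta r^3R)=\exp(-C\delta L^3R).
\end{align*}
\end{proof}

\section{Hole Probabilities}\label{sec_hole}
In this section $F$ has decay order $\beta$ and $R$ is large. We prove Theorem \ref{th_hole}.

\subsection{Lower bound for the cost}
We show that $\mathcal H(R)\ge cR^{2+\beta}\nu(cR^\beta)$.

\noindent{\bf Step 1.} \emph{(A hole forces $F$ to be small).}
Let $f_r$, $M_r$ and $\VV_r$ be the objects of Section \ref{sec_prep} for the circle of radius $r\in(R/2,R)$. Take $t=-\eta R^{\beta-2}$, where $\eta$ is a small constant. Then $r^2(e^{2t}-1)\le-\eta R^\beta/4$ and $2r|\sinh t|\le3\eta R^{\beta-1}$. By Lemma \ref{lemma_decay}(a) we can fix $\eta$ so that $\VV_r(t)\le e^{-2c_1R^\beta}$ for some $c_1>0$.

Let $Y$ be the average of $|f_r(e^{t+i\theta})|^2$ over $re^{i\theta}\in B_R\setminus B_{R/2}$, with respect to area. By Jensen's inequality, $\E\exp(Ye^{2c_1R^\beta}/2)\le2$. Hence
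\begin{align}\label{eq_Y}
\PP\big[Y>e^{-c_1R^\beta}\big]\le2\exp\big(-e^{c_1R^\beta}/2\big).
\end{align}
On the hole event, $Q_r=0$ for all $r<R$, so $M_r(0)\le M_r(t)$ by \eqref{eq_jensen}. The average of $\log|F|$ over $B_R\setminus B_{R/2}$ is then at most $\frac12\log Y$. Outside the event in \eqref{eq_Y}, a hole therefore implies
\begin{align}\label{eq_logminus}
\int_{B_R}\log_-|F|\,dA\ge c_1R^{2+\beta},
\end{align}
where $\log_-=\max(-\log,0)$.

\noindent{\bf Step 2.} \emph{(Determinantal sampling).}
Let $\delta>0$ be small and $\nu=\nu(\delta R^\beta)$. Then $1\le\nu\le e^{\delta R^\beta}$. Consider the $d=\lceil30R^2\rceil\nu$ orthonormal functions $\psi_{jk}$ of \eqref{eq_series} with $j<\lceil30R^2\rceil$ and $k\le\nu$. Let $K=\sum|\psi_{jk}|^2$ be the sum over these indices.

By Lemma \ref{lemma_decay}(b), $p_k\|1_{N\ge30R^2}W(z)\gamma_k\|^2\le Ce^{-cR^\beta}$ for $z\in B_R$. If $\delta$ is small, it follows that
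\begin{align}\label{eq_K}
K\ge\frac\nu{2\pi}\quad\text{on }B_R.
\end{align}
By \eqref{eq_comm} and Moyal's identity,
\begin{align*}
\int|z|^2|\psi_{jk}|^2dA\le2(j+1)+2\|a\gamma_k\|^2\le CR^2+C/p_k.
\end{align*}
Thus the probability density $K/d$ has second moment $\sigma^2\le Ce^{\delta R^\beta}$ for large $R$.

Sample $\mathbf z=(z_1,\dots,z_d)$ with the probability density $\rho(\mathbf z)=|\det[\psi_{jk}(z_l)]|^2/d!$. Each $z_l$ has density $K/d$. The Gaussian law maximizes entropy for a given second moment, so $\E_{\mathbf z}\log\rho\ge-d\log(\pi e\sigma^2)$. By \eqref{eq_series}, the covariance matrix $\Gamma(\mathbf z)$ of $F$ at these points satisfies $\det\Gamma(\mathbf z)\ge e^{-d\delta R^\beta}\rho(\mathbf z)$. Hence $\E_{\mathbf z}\log\det\Gamma\ge-3d\delta R^\beta$, and Lemma \ref{lemma_neg} gives
\begin{align}\label{eq_m1}
\E\exp\Big(-\int K\log|F|\,dA\Big)\le e^{2d\delta R^\beta}.
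\end{align}
On the other hand, by Jensen's inequality,
\begin{align}\label{eq_m2}
\E\exp\Big(\int K\log_+|F|\,dA\Big)\le\E\max(1,|F(0)|)^d\le(2d)^d\le e^{2d\delta R^\beta}.
\end{align}

\noindent{\bf Step 3.} \emph{(Conclusion).}
By \eqref{eq_K}, the inequality \eqref{eq_logminus} implies $\int K\log_-|F|\,dA\ge2c_2dR^\beta$, where $c_2>0$ does not depend on $\delta$. One of the exponents on the left of \eqref{eq_m1} and \eqref{eq_m2} is then at least $c_2dR^\beta$. For $\delta\le c_2/4$, this has probability at most $2e^{-c_2dR^\beta/2}$. For $\delta\le c_1/2$ the bound \eqref{eq_Y} is smaller still. Since $d\ge R^2\nu$, the claim follows.\qed

\subsection{Upper bound for the cost}
We assume that $\beta=2$, or that $F$ is as in the second part of Theorem \ref{th_hole}(b). We show that $\mathcal H(R)\le CR^{2+\beta}\nu(CR^\beta)$.

\noindent{\bf Step 1.} \emph{(A signal without zeros in $B_R$).}
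Regard $\gamma=\gamma_1$ as a function on $\RR$. Since $F$ has decay order $\beta$, we have $\int e^{\varepsilon|t|^\beta}|\gamma|^2dt<\infty$ for some $\varepsilon>0$. We claim that there is a real number $b$, $|b|\le R^{\beta-1}$, such that
\begin{align}\label{eq_line}
|\hat\gamma(s+ib)|\ge e^{-CR^\beta},\qquad-R\le s\le R.
\end{align}
Under the hypothesis of Theorem \ref{th_hole}(b), take $b=0$. If $\beta=2$, then $\hat\gamma$ is a non-zero entire function with $|\hat\gamma(\zeta)|\le Ce^{C|\zeta|^2}$. Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Le} states that such a function satisfies $\log|\hat\gamma|\ge-CR^2$ on $B_{2R}$, outside disks whose radii sum to at most $R/2$. Some line $\Im\zeta=b$ with $|b|\le R$ misses these disks, which proves the claim.

By \eqref{eq_schr} and \eqref{eq_line}, for $z=x+iy\in B_R$,
\begin{align*}
\Big|\int_\RR W(z)\gamma(t)\,e^{2\pi bt}\,dt\Big|=e^{2\sqrt\pi bx}\,|\hat\gamma(-y/\sqrt\pi+ib)|\ge e^{-CR^\beta}.
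\end{align*}
For a large constant $A$, the part of the integral over $|t|>AR$ is at most $\exp(-c(AR)^\beta)$ in modulus, which is less than half of this lower bound. Let $h$ be the function $e^{2\pi bt}1_{|t|\le AR}$, normalized in $L^2$. Then $F_h(z):=\ip{W(z)G}{h\otimes\kk_1}$ satisfies $|F_h|\ge e^{-C_1R^\beta}$ on $B_R$.

If $|F-F_h|<e^{-C_1R^\beta}$ on $B_R$, then $F$ has no zeros there. By the Cameron-Martin formula, shifting a symmetric event by a unit vector lowers its probability by a factor of at most $e$. Hence
\begin{align*}
\mathcal H(R)\le1-\log\PP\Big[\sup_{B_R}|F|<e^{-C_1R^\beta}\Big].
\end{align*}

\noindent{\bf Step 2.} \emph{(Suppressing the noise).}
Let $b_{jk}=\sup_{B_R}\sqrt{\pi p_k}\,|\psi_{jk}|$. By \eqref{eq_series}, the last event occurs if $|\xi_{jk}|b_{jk}\le e^{-C_1R^\beta}/(4(j+1)^2k^2)$ for all $j,k$. By \eqref{eq_ball},
\begin{align*}
\mathcal H(R)\le1+\sum_{j,k}\log\big(1+16(j+1)^4k^4b_{jk}^2\,e^{2C_1R^\beta}\big).
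\end{align*}
Lemma \ref{lemma_decay}(b) gives $b_{jk}\le\sqrt{p_k}\le Ce^{-ck^{\beta/2}}$, and also $b_{jk}\le Ce^{-cj^{\beta/2}}$ for $j\ge30R^2$.

Let $C_2\ge30$ be large. There are $O(R^2\nu(C_2R^\beta))$ pairs with $j\le C_2R^2$ and $p_k\ge e^{-C_2R^\beta}$. They satisfy $k=O(R^2)$, so each contributes $O(R^\beta)$. For all other pairs,
\begin{align*}
b_{jk}\le C\exp\big(-c(j^{\beta/2}+k^{\beta/2}+C_2^{\beta/2}R^\beta)\big),
\end{align*}
and their total contribution is $O(1)$ if $C_2$ is large. This completes the proof of Theorem \ref{th_hole}.\qed

\section{Examples and applications}\label{sec_ex}

\subsection{Proof of Corollary \ref{coro_hole}}
For an STFT, $\nu\equiv1$. A Gaussian poly-entire function of order $q$ corresponds to $G=e_{q-1}$ (pure type) or to $G=q^{-1/2}\sum_{k=1}^qe_{k-1}\otimes\kk_k$ (full type) \cite[Section 6]{HKR}. These are of Gaussian type and have bounded $\nu$, so (i) follows from Theorem \ref{th_hole}(a).

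The function $1/\cosh(\pi t)$ is its own Fourier transform. Thus (ii) is the case $\beta=1$ of Theorem \ref{th_hole}(b). For any $\beta\in[1,2]$, let $\hat g$ be a multiple of the convolution of $e^{-|s|^\beta}$ with a Gaussian. This window satisfies the hypotheses of Theorem \ref{th_hole}(b), and we obtain the exponents in $[3,4]$.

Finally, let $G=\sum_k\sqrt{p_k}\,e_{k-1}\otimes\kk_k$. Then
\begin{align*}
H(z)=e^{-|z|^2/2}\sum_kp_kL^{(0)}_{k-1}(|z|^2),\qquad\E e^{\varepsilon|Z|^2}=\sum_kp_k(1-\varepsilon)^{-k}.
\end{align*}
If $p_k\propto\exp(-k^\kappa)$ with $\kappa\ge1$, then $F$ is of Gaussian type and $\nu(D)\asymp D^{1/\kappa}$ for large $D$. Hence $\mathcal H(R)\asymp R^{4+2/\kappa}$, which completes (iv). If $p_k\propto\big(\frac{s-1}{s+1}\big)^k$, the generating function of the Laguerre polynomials gives $H(z)=e^{-s|z|^2/2}$. Here $\nu(D)\asymp D$, and (iii) follows.\qed

\subsection{Critical points of the GEF}
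Let $G_0$ be the GEF. Away from the zeros of $G_0$, the critical points of $e^{-|z|^2/2}|G_0(z)|$ are the zeros of the GWHF with $G=e_1$. Saddle points have charge $+1$ and local maxima have charge $-1$ \cite[Section 6.8]{HKR}. Neither of these two counts is hyperuniform \cite{FHKR}. By Theorems \ref{th_jlm} and \ref{th_clt}, their difference is asymptotically normal and obeys the JLM law in all three regimes. By Corollary \ref{coro_hole}, the probability that $B_R$ contains neither a saddle point nor a local maximum lies between $e^{-CR^4}$ and $e^{-cR^4}$.

\section{Conclusions and outlook}\label{sec_conc}
Screening in GWHF has three levels of universality. The mean charge and the perimeter bound on its variance hold for all Schwartz windows \cite{HKR,FHKR}. The JLM law holds exactly for the windows with Gaussian decay. The hole probability depends, in addition, on the rank of the covariance.

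Three questions are not settled here. First, for non-radial kernels and $n\ge cR^2$ we have proved only the upper bound in Theorem \ref{th_jlm}. Second, for windows with regular tails of order $\beta<2$, we expect the exponent $3\alpha-2$ to become $(\beta+1)\alpha-\beta$ when $1<\alpha<2$. This is the exponent of the perturbed lattices in \cite{NSV}. Third, our bounds on probabilities from above rely on holomorphic extension from circles, so they do not cover compactly supported windows.

\section{Auxiliary results}\label{sec_aux}

\subsection{Negative moments}
\begin{lemma}\label{lemma_neg}
Let $F$ be a GWHF and let $\mathbf z=(z_1,\dots,z_d)$ be random or deterministic points, independent of $F$. Let $\Gamma(\mathbf z)$ be the covariance matrix of $F$ at these points, and suppose that $\E_{\mathbf z}\log\det\Gamma>-\infty$. Then
\begin{align*}
\E\exp\Big(-\E_{\mathbf z}\sum_{l=1}^d\log|F(z_l)|\Big)\le\pi^{d/2}\exp\big(-\tfrac12\E_{\mathbf z}\log\det\Gamma\big).
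\end{align*}
\end{lemma}
\begin{proof}
Fix $\mathbf z$ with $\det\Gamma>0$. Given $F(z_1),\dots,F(z_{l-1})$, the variable $F(z_l)$ is complex Gaussian with a deterministic variance $\sigma_l^2$, and $\prod_l\sigma_l^2=\det\Gamma$. For a standard complex Gaussian $\xi_0$ and any $m\in\C$, rearrangement gives $\E|m+\xi_0|^{-1}\le\E|\xi_0|^{-1}=\sqrt\pi$. Hence $U=(\det\Gamma)^{1/2}\prod_l|F(z_l)|^{-1}$ satisfies $\E U\le\pi^{d/2}$. The claim follows from Jensen's inequality $\exp(\E_{\mathbf z}\log U)\le\E_{\mathbf z}U$ and Fubini's theorem.
\end{proof}

\subsection{Increments of the argument}
The following estimate is classical and goes back to Backlund.

\begin{lemma}\label{lemma_back}
There is an absolute constant $C_1$ with the following property. Let $\phi$ be entire, $s_0\in\RR$ and $\phi(s_0)\ne0$. Suppose that $\phi$ has no zeros on a closed interval $J\subset[s_0-y,s_0+y]$. Then the increment of $\arg\phi$ over $J$ has modulus at most
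\begin{align*}
C_1\Big(1+\log\max_{|s-s_0|\le2y}|\phi(s)/\phi(s_0)|\Big).
\end{align*}
\end{lemma}
\begin{proof}
Assume that $\phi(s_0)=1$, and let $M$ be the maximum in the statement. The entire function $\frac12\big(\phi(s)+\overline{\phi(\bar s)}\big)$ equals $1$ at $s_0$, and it equals $\Re\phi$ on $\RR$. By Jensen's formula it has at most $\log M/\log2$ zeros in $J$. On each of the subintervals that these zeros determine, $\arg\phi$ changes by at most $\pi$.
\end{proof}

\end{document}
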